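\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sD}{\mathcal D}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\title{Noetherian birationally commutative surfaces of GK-dimension 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a geometric condition that is necessary and sufficient for a birationally commutative surface of GK-dimension 4, generated in degree 1, to be noetherian. As an application we find all parameters for which the algebras $R(\rho,\theta)$ of Rogalski and Sierra are noetherian; those authors treated algebraically independent parameters. We obtain noetherian Koszul domains of global dimension 4 that are not Artin-Schelter Gorenstein over every field that is not algebraic over a finite field. The main idea is that ampleness, which fails on the surface, holds on the base curve of the invariant ruling.
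\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\kk$ be an algebraically closed field, of any characteristic and cardinality, and let $R$ be a connected graded Ore domain generated in degree 1. Suppose that the graded quotient ring of $R$ is $K[t,t^{-1};\varphi]$, where $K$ is the function field of a surface. We call $R$ a \emph{birationally commutative surface}; we do not require it to be noetherian. Rogalski \cite{Ro}, building on Diller and Favre \cite{DF}, showed that $R$ has GK-dimension $3$, $4$, $5$ or $\infty$, and that it is not noetherian in the last case. Rogalski and Stafford \cite{RSt} classified the noetherian algebras of GK-dimension 3 and 5, and conjectured that there are none of GK-dimension 4.

Rogalski and Sierra \cite{RSi} found counterexamples. In coordinates that suit us, their algebras are
\begin{equation}\label{family}
R(\rho,\theta)=\kk\langle t,xt,zt,xzt\rangle\subseteq\kk(x,z)[t;\varphi],\qquad
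\varphi(x)=\rho^{-1}\frac{x+z}{1+xz},\quad \varphi(z)=\theta^{-1}z,
\end{equation}
for $\rho,\theta\in\kk^*$. They prove \cite[Theorem~1.6]{RSi} that if $\rho,\theta$ are algebraically independent over the prime field, then $R(\rho,\theta)$ is noetherian and Koszul, has GK-dimension and global dimension 4, and is not Artin-Schelter (AS) Gorenstein. They ask for a classification in GK-dimension 4. Campbell \cite{Ca} constructed further deformations of $R(1,1)$, but we know of no earlier general criterion for the noetherian property in this dimension.

Our main result is such a criterion. A \emph{prime divisor} of $K$ is a curve on some smooth projective model of $K$, regarded as a valuation. Call it \emph{visible} if, for some $n$, it is not contracted by the rational map defined by the linear system $R_nt^{-n}\subseteq K$.

\begin{theorem}\label{main}
Let $R$ be a birationally commutative surface of GK-dimension 4. Then $R$ is right noetherian if and only if
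\begin{itemize}
\item[(C)] each $f\in K^*$ has a zero or pole along only finitely many visible divisors.
\end{itemize}
\end{theorem}

On a fixed smooth projective model, (C) says that finitely many blowups over each point resolve all the linear systems $R_nt^{-n}$ there, and that no curve contains infinitely many of their base points. The second requirement is the critical density condition familiar from na\"ive blowups \cite{KRS}. For the family \eqref{family} we can decide it completely.

\begin{theorem}\label{params}
Let $\rho,\theta\in\kk^*$ and $R=R(\rho,\theta)$. Then $R$ is left noetherian if and only if it is right noetherian.
\begin{enumerate}
\item If $\theta$ is not a root of unity, then $R$ is noetherian if and only if
\[\rho\neq\theta^{2n}\quad\text{and}\quad\rho\neq-\theta^n\qquad\text{for all }n\in\ZZ.\]
\item If $\theta$ has finite order $N$, then $R$ is noetherian if and only if $N$ is odd and $\rho^N=-1$, or $N$ is even and $\rho^{N/2}=1$. In these cases $\varphi$ has finite order.
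\item If $\theta$ is not a root of unity, then $R$ is Koszul of global dimension 4, with Hilbert series $(1-s)^{-4}$ and depth 2. So it is not AS-Gorenstein, and the Auslander-Buchsbaum formula fails. If $a_1,\dots,a_4$ are the generators in \eqref{family}, the defining relations are
\begin{gather*}
a_3a_1=\theta a_1a_3,\qquad a_3a_2=\theta a_1a_4,\qquad a_4a_1=\theta a_2a_3,\qquad a_4a_2=\theta a_2a_4,\\
(a_2+a_3)a_1=\rho(a_1+a_4)a_2,\qquad (a_2+a_3)a_3=\rho(a_1+a_4)a_4.
\end{gather*}
\end{enumerate}
\end{theorem}

For instance, $\rho=\theta=2$ gives a noetherian example over $\mathbb Q$. We also learn exactly where the conjecture of \cite{RSt} survives.

\begin{corollary}\label{fields}
Over every field that is not algebraic over a finite field, there is a noetherian Koszul domain of GK-dimension and global dimension 4 that is not AS-Gorenstein. A noetherian birationally commutative surface of GK-dimension 4 exists over $\kk$ if and only if $\kk$ is not the algebraic closure of a finite field.
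\end{corollary}

We close the introduction with an outline of the proofs. In GK-dimension 4 the automorphism $\varphi$ preserves a ruling over a curve $B$. The sheaves that $R$ generates on the surface need not form an ample sequence, and \cite{RSi} compensates by computing certain cohomology modules along the ruling. We use only the vector bundles that $R$ generates on $B$. Section~\ref{PERIODIC} shows that either side of Theorem~\ref{main} rules out periodic curves dominating $B$. Section~\ref{BASE} deduces that our bundles are ample, so that the method of Artin and Van den Bergh \cite{AV,VdB} applies. It also shows that a Veronese subring of $R$ differs from its section ring only by a bounded amount of vanishing at two points of $B$ or fewer. The remaining problem is local on $B$ and is solved in Section~\ref{LOCAL}. The last two sections treat $R(\rho,\theta)$, without any deformation argument.

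\section{Notation and review of ruled surfaces}\label{NOTATION}
Let $B$ be a smooth projective curve, $F=\kk(B)$ and $K=F(x)$. Let $\varphi$ be an automorphism of $K$ preserving $F$. It is pullback by a birational map $\phi$, covering an automorphism $\nu$ of $B$. Valuations are nontrivial and are trivial on $\kk$, and $\phi$ acts on them by $(\phi v)(f)=v(\varphi f)$. A prime divisor either lies over a closed point of $B$ or is a \emph{horizontal curve}, that is, a closed point of $\PP^1_F$. For $b\in B$ we write $\pi$ for a uniformizer of $\sO_b$. We recall that an infinite order automorphism of a smooth projective curve has at most two periodic points, and fixes them.

A \emph{ruled model} is a $\PP^1$-bundle $X\to B$ with function field $K$. Let $X^{(n)}$ be the ruled model whose fiber over $b$ is the prime divisor $\phi^{-n}(X_{\nu^nb})$, so that $\phi^n:X^{(n)}\to X$ is an isomorphism. By the theory of elementary divisors, $X$ and $X^{(n)}$ have fiber coordinates $y$ and $\pi^\ell y$ near $b$, for some $\ell=\ell_n(b)\geq0$. Thus they differ there by a chain of $\ell$ elementary transformations. The fiber of their minimal common resolution is a chain of curves $T_0=X_b,T_1,\dots,T_\ell=X^{(n)}_b$. We have
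\[\ell_{n+m}(b)\leq\ell_n(b)+\ell_m(\nu^nb).\]
Put $\ell_n=\sum_b\ell_n(b)$. If $H$ is an ample divisor of degree 1 on fibers, then $((\phi^n)^*H.H)=H^2+\ell_n/2$. One calls $\varphi$ a \emph{Jonqui\`eres twist} if $\ell_n$ is unbounded. This does not depend on $X$, and it passes to nonzero powers of $\varphi$.

By \cite[Theorem~1.1 and \S\S2--3]{Ro}, which is valid over any algebraically closed field, a birationally commutative surface has GK-dimension 4 exactly when $\varphi$ is a Jonqui\`eres twist for some ruling. \emph{We assume this until the end of Section~\ref{LOCAL}.}

Write $R_1=Vt$, $V_i=\varphi^i(V)$ and $V_{m,n}=V_mV_{m+1}\cdots V_{n-1}$, so that $R_n=V_{0,n}t^n$. Each element of $K$ is a ratio of two elements of some $V_{0,n}$. The opposite ring of $R$ is the algebra built in the same way from $(V,\varphi^{-1})$. Since $R$ is generated in degree 1, it is right noetherian if and only if a given Veronese subring is. The visible divisors are also the same for both rings. We may therefore pass to Veronese subrings freely, and we assume that $V$ defines a birational map onto its image.

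For a valuation $v$ and a subspace $W\subseteq K$, let $v(W)$ be the least value of $v$ on $W$, when this exists. Then
\[I_v=\bigoplus_n\{ft^n\in R_n\mid v(f)>v(V_{0,n})\}\]
is a nonzero right ideal. If $a\in R_m\smallsetminus I_v$, then $ar\in I_v$ if and only if $r\in I_{\phi^mv}$. Choosing $a\notin I_w$, we see that
\begin{equation}\label{shift}
I_v\subseteq I_w\ \Longrightarrow\ I_{\phi^mv}\subseteq I_{\phi^mw}\quad\text{for all }m\geq0.
\end{equation}

Let $\sD_0$ be the set of prime divisors not contracted by $V$. It has finitely many members over each $b$, and at least one; for all but finitely many $b$ the only one is $X_b$. The set of visible divisors is $\sD=\bigcup_{n\geq0}\phi^{-n}\sD_0$. Now $(R/I_v)_n$ is a space of residues of ratios of elements of $V_{0,n}$. Hence $v\notin\sD$ if and only if $R/I_v$ is a point module, that is, one-dimensional in each degree.

Let $\sD(b)$ be the set of visible divisors over $b$. It is finite if $b$ is not periodic, because $\phi^{-n}(X_{\nu^nb})$ is then independent of $n\gg0$. Let $Z\subseteq X$ be the set of base points of the systems $V_i$, $i\geq0$, with fixed components removed. These are the closed points that are centers of visible divisors. If $f$ has a zero or pole along $E$, then the center of $E$ lies on the divisor of $f$. Conversely, a function vanishing on a curve is regular and zero at all but finitely many of its points. So for any ruled model $X$, condition (C) is equivalent to the following two conditions together.
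\begin{itemize}
\item[(C1)] $\sD(b)$ is finite for each periodic point $b$ of $\nu$.
\item[(C2)] Each horizontal curve contains only finitely many points of $Z$.
\end{itemize}

We need two known facts about curves. The first is Sylvester's: over an infinite field, if a space $W$ of binary forms of degree $d$ has no common zero, then
\begin{equation}\label{sylv}
W\cdot\{\text{forms of degree }j\}=\{\text{forms of degree }d+j\}\qquad\text{for }j\geq\max(d-1,0).
\end{equation}

\begin{lemma}\label{curve}
Let $E\in\sD$ be fixed by $\phi$. Then $I_E$ is an ideal and $R/I_E$ is noetherian. There is an $m$ such that a point module over $R/I_E$ is determined by its truncation in degrees $\leq m$.
\end{lemma}
\begin{proof}
After rescaling $t$, taking residues embeds $R/I_E$ in $\kk(E)[t;\varphi]$. So it is a graded domain of GK-dimension 2 generated in degree 1. Such a ring agrees in large degree with a twisted homogeneous coordinate ring of a curve \cite{AS}, and is strongly noetherian \cite[\S4]{ASZ}. The last assertion holds for all strongly noetherian connected graded algebras generated in degree 1 \cite[Corollary~E4.5]{AZ}.
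\end{proof}

\section{Periodic fibers and periodic curves}\label{PERIODIC}
We first extract geometric consequences from the noetherian property. Using finite generation of point ideals to control exceptional curves is an idea from \cite[\S2]{RSt}.

\begin{proposition}\label{C1}
If $R$ is right noetherian, then \textup{(C1)} holds.
\end{proposition}
\begin{proof}
Suppose that $b$ is periodic and that $E_1,E_2,\dots\in\sD(b)$ are distinct. Each $\phi^{-n}\sD_0$ contains only finitely many $E_i$. Hence for fixed $j$ and all $i\gg0$ we have
\begin{equation}\label{late}
\phi^jE_i\in\sD\qquad\text{and}\qquad\dim(R/I_{E_i})_n=1\text{ for }n\leq j.
\end{equation}
Fix a nonprincipal ultrafilter on the indices. The functions that are regular along $E_i$ for almost all $i$ form the ring of a valuation $v$ lying over $b$. Each element of $I_v$ lies in $I_{E_i}$ for almost all $i$. As $I_v$ is finitely generated, we may pass to a subsequence and assume that $I_v\subseteq I_{E_i}$ for all $i$.

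By \eqref{shift} and \eqref{late}, no $R/I_{\phi^jv}$ with $j\geq0$ is a point module. So $\phi^jv\in\sD$ for all $j\geq0$, and therefore $\phi^nv\in\sD_0$ for infinitely many $n$. Only finitely many members of $\sD_0$ lie over the orbit of $b$. Thus $v$ is a periodic visible divisor. Passing to a Veronese subring, we assume that it is fixed.

Take $m$ from Lemma~\ref{curve} for $R/I_v$, and take $E=E_i$ with $\dim(R/I_E)_n=1$ for $n\leq m$. Each point of the smooth model of $E$ gives a rank two valuation $w$, and $I_E=\bigcap_wI_w$. The $R/I_w$ are point modules over $R/I_v$ that agree in degrees $\leq m$. So the $I_w$ all coincide, and $R/I_E$ is a point module. This contradicts $E\in\sD$.
\end{proof}

\begin{proposition}\label{nocurve}
If $R$ is right noetherian, or if \textup{(C)} holds, then $\nu$ has infinite order and $\phi$ has no periodic horizontal curve.
\end{proposition}
\begin{proof}
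In both cases (C1) holds. We claim that $\ell_n(b)$ is bounded in $n$ for each $b$. If $b$ is not periodic, it is eventually constant. If $b$ is periodic, a negative power of $\phi$ maps the nonempty finite set $\sD(b)$ into itself. So there is a periodic prime divisor $E$ over $b$. Say that $E$ appears after blowing up its center $s$ times, starting from $X$. If $\phi^nE=E$, the same is true starting from $X^{(n)}$. Let $\ell=\ell_n(b)$. The center of $E$ on the common resolution lies on some $T_j$, and so $s\geq j$ and $s\geq\ell-j$. Thus $\ell\leq2s$, and the claim follows by subadditivity.

If $\nu$ had finite order, then $\ell_n(b)$ would vanish outside a fixed finite set, and $\ell_n$ would be bounded. So $\nu$ has infinite order.

Replacing finitely many fibers $X_b$ by suitable $\phi^{-n}(X_{\nu^nb})$, we arrange that each infinite $\nu$-orbit contains at most one point where $\ell_1>0$. Suppose that $b$ is not periodic and $\ell_n(b)>0$. Then $E_b=X^{(n)}_b$ is the same for all such $n$, and $\phi^mE_b=X_{\nu^mb}$ for $m\gg0$. In particular $E_b$ is visible. Its center $c_b\in X_b$ is the point where the chain of elementary transformations starts.

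Let $C$ be a periodic horizontal curve, of degree $e$ over $B$. An elementary transformation at a point of multiplicity $\mu$ on $C$ adds $e(e-2\mu)\geq-e^2$ to $C^2$. If $c_b\notin C$, then $\mu=0$ along the whole chain over $b$. Let $\Xi$ consist of the periodic points and those $b$ with $c_b\in C$. If $\phi^nC=C$, then $C$ has the same self-intersection on $X$ and on $X^{(n)}$, so
\[0\geq e^2\Bigl(\ell_n-2\sum_{b\in\Xi}\ell_n(b)\Bigr).\]
By the claim, $\Xi$ is infinite. So $C$ contains infinitely many $c_b$, and (C) fails.

Finally suppose that $R$ is right noetherian, so that $I_C$ is generated in degrees $\leq d$ for some $d$. Choose $c_b\in C$ that is not a base point of $V_{0,d}$. The generators of $I_C$ vanish at $c_b$, so $I_C\subseteq I_{E_b}$. By \eqref{shift}, $I_C\subseteq I_{X_{\nu^mb}}$ for all large multiples $m$ of the period of $C$. But a nonzero section cannot vanish on infinitely many fibers.
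\end{proof}

\section{Geometrizing $R$ on the base curve}\label{BASE}
In this section we assume that $\nu$ has infinite order and that there is no periodic horizontal curve. We begin with the generic fiber. Let $P_n=FV_{0,n}$, let $P$ be the ring $\bigoplus P_nt^n$, and let $\Omega=F+Fx$. Note that $\varphi(\Omega)$ is a $K^*$-multiple of $\Omega$.

\begin{lemma}\label{generic}
After passing to a Veronese subring, $P_1$ is a complete linear system of some degree $e\geq1$ on $\PP^1_F$. Every nonzero graded ideal of $P$ then contains $P_nt^n$ for $n\gg0$.
\end{lemma}
\begin{proof}
Let $\bigoplus H_nt^n$ be a nonzero ideal. Let $\Sigma_n$ be the set of horizontal curves $C$ with $v_C(H_n)>v_C(P_n)$. It is finite for $n\gg0$, and $\Sigma_{n+1}\subseteq\Sigma_n\cap\phi^{-1}\Sigma_n$. The eventual value of $\Sigma_n$ therefore consists of periodic curves, and is empty. So $H_n$ is a base point free subsystem of $P_n$ for $n\gg0$. By \eqref{sylv}, the second assertion follows from the first.

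For the first, take $H_n$ to be the sum of all subspaces of $P_n$ of the form $g\Omega$. This gives an ideal, which is nonzero because $x$ is a ratio of elements of some $P_n$. After passing to a Veronese subring, $P_1$ thus contains a base point free subsystem $W\Omega$. Then $P_n$ contains a multiple of $\Omega^nW\varphi(W)\cdots\varphi^{n-1}(W)$ as a base point free subsystem. For $n\geq\deg P_1$ this is complete, by $n$ applications of \eqref{sylv}.
\end{proof}

We assume from now on that $P_1$ is complete; this persists in Veronese subrings. After scaling each $V_i$ by an element of $K^*$, we may then regard $FV_{m,n}$ as the space of binary forms of degree $(n-m)e$ over $F$.

Let $\sR_{m,n}=\sO_BV_{m,n}$, a vector bundle on $B$ contained in the constant sheaf $K$. Put
\[\sR_n=\sR_{0,n},\qquad\sR=\bigoplus_n\sR_n,\qquad S=\bigoplus_nH^0(B,\sR_n)t^n.\]
Then $S$ is a ring containing $R$.

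Call a vector bundle \emph{$k$-positive} if it receives a map with torsion cokernel from a finite sum of line bundles of degree $\geq k$. Every bundle is $k$-positive for some $k\in\ZZ$. Positivity adds under tensor products and is carried along maps with torsion cokernel. If $B$ has genus $g$, a $2g$-positive bundle is globally generated and has $H^1=0$.

\begin{lemma}\label{ample}
\begin{enumerate}
\item There is an $m$ such that $\sR_{i,i+n}$ is $\lfloor n/m\rfloor$-positive for all $i,n$.
\item If $W\subseteq K$ is finite-dimensional and $d\geq0$, then $W\cdot H^0(\sR_{d,n})=H^0(W\sR_{d,n})$ for $n\gg0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Let $H_n\subseteq P_n$ be spanned by the generic fibers of the invertible subsheaves of $\sR_n$ of positive degree. These spaces form an ideal of $P$. Write a nonconstant element of $F$ as $f'/f$ with $f,f'\in V_{0,n}$. Then $\sO_Bf+\sO_Bf'$ is invertible of positive degree, so the ideal is nonzero. By Lemma~\ref{generic}, some $\sR_m$ is $1$-positive. So are its translates $\sR_{i,i+m}$. Every $\sR_{i,j}$ is $0$-positive, and we conclude by multiplying.

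(2). Let $\sK_n$ be the kernel of $W\otimes_\kk\sR_{d,n}\to W\sR_{d,n}$. The generic fibers of the $\sK_n$ form a submodule of a finite free module over the $e$th Veronese subring of $F[y_0,y_1]$. It is generated in degrees $n\leq n_0$, say. So $\sK_{n_0}\otimes\sR_{n_0,n}\to\sK_n$ has torsion cokernel. By (1), $H^1(\sK_n)=0$ for $n\gg0$.
\end{proof}

\begin{proposition}\label{sandwich}
The ring $S$ is a finitely generated $R$-module on each side. There are an ideal $I$ of $S$ and an effective divisor $D$, supported on the fixed points of $\nu$, such that $I\subseteq R$ and
\[H^0(B,\sR_n(-D))t^n\subseteq I_n\qquad\text{for }n\gg0.\]
\end{proposition}
\begin{proof}
Lemma~\ref{ample}(2), with $W=V$ and $d=1$, gives $R_1S_{n-1}=S_n$ for $n\gg0$. Our hypotheses also hold for $(V,\varphi^{-1})$, so $S_{n-1}R_1=S_n$ for $n\gg0$. This proves the first statement. Clearing denominators gives nonzero homogeneous $c,c'\in R$ with $Sc\subseteq R$ and $c'S\subseteq R$. Put $I=Scc'S\subseteq R$.

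Let $\sI_n=\sO_BI_nt^{-n}$, and let $\Sigma_n$ be the support of $\sR_n/\sI_n$. It is finite for $n\gg0$ by Lemma~\ref{generic}, and $\Sigma_{n+1}\subseteq\Sigma_n\cap\nu^{-1}\Sigma_n$. So some $\Sigma_d$ consists of fixed points, and $\sI_d\supseteq\sR_d(-D)$ for a suitable $D$. By Lemma~\ref{ample}(2), for $n\gg0$ we have
\[I_n\supseteq I_dS_{n-d}=H^0(\sI_d\sR_{d,n})t^n\supseteq H^0(\sR_n(-D))t^n.\qedhere\]
\end{proof}

A \emph{right ideal} of $\sR$ is a sequence of coherent subsheaves $\sJ_n\subseteq\sR_n$ with $\sJ_nV_n\subseteq\sJ_{n+1}$. We call $\sR$ \emph{right noetherian} if, for each right ideal, these inclusions are equalities for $n\gg0$.

\begin{proposition}\label{serre}
The ring $S$ is right noetherian if and only if $\sR$ is.
\end{proposition}
\begin{proof}
Suppose that $\sR$ is right noetherian. Let $J$ be a graded right ideal of $S$, and put $\sJ_n=\sO_BJ_nt^{-n}$. For some $d$ we have $\sJ_n=\sJ_d\sR_{d,n}$ for all $n\geq d$. By Lemma~\ref{ample}(2), $J_n\subseteq H^0(\sJ_n)t^n=J_dS_{n-d}$ for $n\gg0$. So $J$ is finitely generated.

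Suppose that $S$ is right noetherian, and let $\sJ$ be a right ideal of $\sR$. By the Hilbert basis theorem over $F$, there is a $d$ such that $\sJ_d\sR_{d,n}\subseteq\sJ_n$ has torsion cokernel for $n\geq d$. So $\sJ_n$ is globally generated for $n\gg0$, by Lemma~\ref{ample}(1). The right ideal $\bigoplus H^0(\sJ_n)t^n$ is finitely generated over $S$, and hence over $R$. Thus $\sJ_{n+1}=\sJ_nV_n$ for $n\gg0$.
\end{proof}

\section{Local analysis and the proof of Theorem~\ref{main}}\label{LOCAL}
We keep the assumptions of Section~\ref{BASE}, and treat the fixed points of $\nu$ first.

\begin{lemma}\label{fixed}
Suppose that $\nu b=b$, that $\sD(b)$ is finite, and that $\phi$ fixes each of its members. Let $\sR_b$ be the stalk of $\sR$ at $b$. Then $\sR_b/\pi\sR_b$ is a noetherian right $R$-module, and the graded $(\sO_b,R)$-subbimodules of $\sR_b$ satisfy the ascending chain condition.
\end{lemma}
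\begin{proof}
Choose a smooth projective model $Y\to B$ on which each member of $\sD(b)$ is a curve. No $V_i$ with $i\geq0$ has a base point on $Y_b$. So $\sM_n=\sO_{Y'}V_{0,n}$ is invertible on $Y'=Y\times_B\Spec\sO_b$. Put $Q=\bigoplus H^0(Y',\sM_n)t^n$.

The right $R$-module $Q/\pi Q$ embeds in $\bigoplus H^0(Y_b,\sM_n|_{Y_b})$. The sheaf $\sO_{Y_b}$ has a finite filtration whose factors are line bundles $\sN$ on components $E\cong\PP^1$. By left exactness of $H^0$, the module $Q/\pi Q$ is noetherian provided that each $N=\bigoplus_nH^0(E,\sN\otimes\sM_n)$ is. If $E\notin\sD$, each $V_n$ has degree 0 on $E$, and $N$ is a finite direct sum of point modules. If $E\in\sD$, the $V_n$ restrict to base point free systems of the same positive degree. Then $N$ is a finitely generated $R/I_E$-module by \eqref{sylv}, and is noetherian by Lemma~\ref{curve}.

By Nakayama's lemma, $Q_{n+1}=Q_nR_1$ for $n\gg0$. As $P_n$ is complete, $Q$ and $\sR_b$ have the same rank in each degree. Hence $\pi^kQ\subseteq\sR_b\subseteq Q$ for some $k$. So $\sR_b/\pi\sR_b$ is a subfactor of $Q/\pi^{k+1}Q$, and is noetherian.

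The associated graded module of $\sR_b$ for the $\pi$-adic filtration is $(\sR_b/\pi\sR_b)[T]$. It is noetherian over the polynomial ring $R[T]$. Two nested graded subbimodules with the same associated graded module are equal, by Krull's intersection theorem in each degree. This gives the chain condition.
\end{proof}

Now fix a ruled model $X$, and let $b$ be a nonperiodic point. Let $A=\sO_b[y_0,y_1]$ be the homogeneous coordinate ring of $X\times_B\Spec\sO_b$. After scaling by an element of $K^*$, the module $\sO_bV_i$ becomes a submodule $N_i\subseteq A_e$ of finite colength, not contained in $\pi A_e$. The stalk of $\sR_{m,n}$ becomes $N_m\cdots N_{n-1}$. The ideal sheaf $\sN_i$ generated by $N_i$ defines the finite base scheme of $V_i$ over $b$.

Choose a finite set $\Delta\subseteq B$ outside which $N_0=A_e$ and $\ell_1=0$. Suppose that $b,\dots,\nu^{j-1}b\notin\Delta$. Then $N_0=\dots=N_{j-1}=A_e$ at $b$, and $\phi^j$ identifies the data $(A;N_j,N_{j+1},\dots)$ at $b$ with the data $(A;N_0,N_1,\dots)$ at $\nu^jb$. This has three consequences.
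\begin{enumerate}
\item[(L1)] At each nonperiodic $b$, the sequence $N_i$ is eventually constant.
\item[(L2)] Given $m$, we have $N_0=\dots=N_{m-1}=A_e$ at all but finitely many $b$.
\item[(L3)] Up to isomorphism only finitely many pairs $(A,N_i)$ occur. So there is a $c\geq0$, independent of $b$ and $i$, with $A_{je}N_i=H^0(\sN_i((j+1)e))$ for all $j\geq c$.
\end{enumerate}

\begin{proposition}\label{necessary}
If $\sR$ is right noetherian, then \textup{(C2)} holds.
\end{proposition}
\begin{proof}
Suppose that a horizontal curve $C$, of degree $\delta$ over $B$, contains infinitely many points of $Z$. Then there are a nonperiodic $b'\in\Delta$ and arbitrarily large $j$ with the following property: for $b=\nu^{-j}b'$, the points $b,\dots,\nu^{j-1}b$ lie outside $\Delta$, and $C$ meets $Z$ over $b$.

Choose $s$ such that $N_i=N_{s-1}$ at $b'$ for all $i\geq s$. Let $\Gamma=N_0\cdots N_{s-1}$ at $b'$, and let $\sG$ be the ideal sheaf it generates. Transport both to $b$, and put $n=j+s$. Then $\sO/\sG$ is supported on $Z\cap X_b$. For $j\gg0$ we have
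\[(\sR_n)_b=A_{je}\Gamma=H^0(\sG(ne)),\qquad H^1(\sG(ne-\delta))=0.\]
Let $\sJ$ be the right ideal of sections vanishing on $C$, and let $g\in A_\delta$ be the equation of $C$. At $b$,
\[\sJ_n=gH^0((\sG:g)(ne-\delta)),\qquad
\sJ_j\sR_{j,n}=gA_{je-\delta}\Gamma\subseteq gH^0(\sG(ne-\delta)).\]
Since $g$ vanishes at a point in the support of $\sO/\sG$, the finite length sheaf $(\sG:g)/\sG$ is nonzero. The vanishing of $H^1$ now gives $\sJ_n\neq\sJ_j\sR_{j,n}$. As $j$ is arbitrarily large, $\sR$ is not right noetherian.
\end{proof}

\begin{proposition}\label{sufficient}
Suppose that \textup{(C2)} holds, and that Lemma~\ref{fixed} applies at each fixed point of $\nu$. Then $\sR$ is right noetherian.
\end{proposition}
\begin{proof}
Let $\sJ$ be a nonzero right ideal. At any one point $b$, we have $\sJ_{n+1}=\sJ_nV_n$ for $n\gg0$. This follows from Lemma~\ref{fixed} if $b$ is fixed. Otherwise it follows from (L1) and the Hilbert basis theorem for the commutative ring $\sO_b[N_i]$, $i\gg0$. So it suffices to find a single bound that works at all but finitely many points.

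Choose $d\geq1$ such that $\sJ_d\neq0$ and $\sR_n/\sJ_n$ has constant rank $s$ for $n\geq d$. Let $a$ be a nonzero rational section of $\sJ_d$. Let $C\subseteq X$ be the closure of its divisor of zeros on $\PP^1_F$. Put $m=d+c$, with $c$ as in (L3). By (L2) and (C2), all but finitely many $b$ are nonperiodic and have these properties:
\begin{itemize}
\item $N_0=\dots=N_{m-1}=A_e$, and $\sR_m/\sJ_m$ is free at $b$;
\item $a\in(\sJ_d)_b\smallsetminus\pi A_{de}$, so that $a$ is an equation for $C$ over $\sO_b$;
\item $C$ does not meet $Z$ over $b$.
\end{itemize}
We work with stalks at such a point $b$.

Let $n\geq m$. Since $\kk$ is infinite, some $u\in N_n$ vanishes nowhere on $C$. There is an exact sequence
\[0\to\sN_n((c+1)e)\xrightarrow{\ a\ }\sN_n((m+1)e)\to\sO_C((m+1)e)\to0.\]
The module $A_{me}u$ maps onto $H^0(\sO_C((m+1)e))$, because $H^1(\sO(ce))=0$. By (L3), it follows that $A_{me}N_n=A_{me}u+aA_{ce}N_n$. Multiplying by $N_m\cdots N_{n-1}$ gives
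\[\sR_{n+1}=\sR_nu+a\sR_{d,n+1}.\]
Put $\sJ'_n=\sJ_m\sR_{m,n}$, which contains $a\sR_{d,n}$. Then multiplication by $u$ maps $\sR_n/\sJ'_n$ onto $\sR_{n+1}/\sJ'_{n+1}$. For every $n\geq m$ we obtain surjections
\[\sR_m/\sJ_m\twoheadrightarrow\sR_n/\sJ'_n\twoheadrightarrow\sR_n/\sJ_n.\]
The first module is free of rank $s$ and the last has rank $s$. So both maps are isomorphisms, and $\sJ_n=\sJ'_n$ at $b$ for all $n\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{nocurve} and Lemma~\ref{generic}, the assumptions of Section~\ref{BASE} may be made in proving either implication.

Suppose that $R$ is right noetherian. Then (C1) holds by Proposition~\ref{C1}. By Propositions~\ref{sandwich} and~\ref{serre}, $S$ and $\sR$ are right noetherian. So (C2) holds by Proposition~\ref{necessary}.

Suppose that (C) holds. For each fixed point $b$, the map $\phi$ permutes the finite set $\sD(b)$. So Lemma~\ref{fixed} applies after passing to a Veronese subring. By Propositions~\ref{sufficient} and~\ref{serre}, $S$ is right noetherian. Take $I$ and $D$ as in Proposition~\ref{sandwich}. In large degree, $S/I$ is a subfactor of $\bigoplus\sR_n/\sR_n(-D)$. Hence it is a noetherian right $R$-module, by Lemma~\ref{fixed}.

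If $J$ is a right ideal of $R$, then $JI\subseteq J\subseteq JS$. The right ideal $JI$ is finitely generated over $S$, and so over $R$. The module $JS/JI$ is finitely generated over $S/I$, and so is noetherian over $R$. Therefore $J$ is finitely generated.
\end{proof}

\section{Critical density for $R(\rho,\theta)$}\label{DENSITY}
We turn to the algebras \eqref{family}. They are obtained from those of \cite{RSi} by substituting $x=(u-1)/(u+1)$ and $z=(v-1)/(v+1)$ and rescaling $t$. Our form also makes sense in characteristic 2. Put $r=\rho^{-1}$ and $q=\theta^{-1}$. The conditions in Theorem~\ref{params}(1),(2) read the same for $(r,q)$ as for $(\rho,\theta)$.

Let $X=\PP^1\times\PP^1$, ruled over the $z$-line $B$. The system $V$ is very ample on $X$. Writing $\mathbf x$ for the column vector $(x,1)$, up to scalars, we have
\[\phi(\mathbf x,z)=(M(z)\mathbf x,qz),\qquad M(z)=M_r(z)=\begin{pmatrix}r&rz\\z&1\end{pmatrix},\qquad\det M=r(1-z^2).\]
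So $\phi$ is an isomorphism near every fiber except those over $z=\pm1$. Direct multiplication shows that
\begin{equation}\label{contig}
U(qz)M_r(z)=M_{q^2r}(z)U(z),\qquad U(z)=\begin{pmatrix}0&qrz\\z&1-qr\end{pmatrix}.
\end{equation}
Hence the maps with parameters $(r,q)$ and $(q^2r,q)$ are birationally conjugate over $B$.

In the next two lemmas $q$ is not a root of unity. We use the classical linearization of a $q$-difference system at $z=\infty$. Put $w=z^{-1}$ and $\kappa=q^2$. Then $\phi^2(\mathbf x,w)=(L(w)\mathbf x,w/\kappa)$, where
\[L(w)=\frac{M(qz)M(z)}{qrz^2}=1+L_1w+L_2w^2\]
for constant matrices $L_1,L_2$. The important point is that $L(0)$ is the identity. Define $G(w)=\sum G_nw^n$ by $G_{-1}=0$, $G_0=1$ and $(\kappa^{-n}-1)G_n=L_1G_{n-1}+L_2G_{n-2}$. Then
\begin{equation}\label{linear}
L(w)G(w)=G(w/\kappa).
\end{equation}

Over $\mathbb C$, the following lemma concerns the reducibility and imprimitivity of a system of basic hypergeometric type; compare Roques \cite{Rq}. We give a direct proof in all characteristics.

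\begin{lemma}\label{curves}
There is a periodic horizontal curve if and only if $r\in q^{2\ZZ}\cup-q^{\ZZ}$.
\end{lemma}
\begin{proof}
If $r=\pm1$, then $\phi^2$ fixes the curve $x=1$. If $r=-q$, then $\phi$ interchanges $x=0$ and $x=-z$. With \eqref{contig}, this proves one direction.

Conversely, let $C$ be fixed by $\phi^{2N}$, and let $g(\mathbf x,w)$ be its equation, a binary form over $\kk(w)$. Put $\tilde g(\mathbf y,w)=g(G(w)\mathbf y,w)$. By \eqref{linear}, $\tilde g(\mathbf y,w/\kappa^N)$ is proportional to $\tilde g(\mathbf y,w)$. The ratios of the coefficients of $\tilde g$ are thus Laurent series invariant under $w\mapsto w/\kappa^N$, and so are constant. Therefore $\phi^2C=C$, and $g$ has a root over $\kk((w))$. So the normalization of $C$ has an unramified point over $\infty$. Now $\phi^2$ acts on this normalization with infinite order, and all points over $0$ and $\infty$ are periodic. Hence there is only one point over $\infty$, and $C$ is a section.

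Parametrize $C$ by a vector $\mathbf p(z)$ of coprime polynomials, of maximum degree $d$. Then
\[M(qz)M(z)\mathbf p(z)=\lambda(z)\mathbf p(q^2z)\]
for a polynomial $\lambda$. Multiplying by the adjugate shows that $\lambda$ divides $(1-z^2)(1-q^2z^2)$. Comparing leading terms gives $\lambda=rq^{1-2d}(z-\alpha)(z-\beta)$, and so $\alpha\beta\in\{-1,\pm q^{-1},-q^{-2}\}$. Also $\lambda(0)$ is an eigenvalue of $M(0)^2$, that is, $r^2$ or $1$. Thus $r$ or $r^{-1}$ equals $q^{1-2d}\alpha\beta$, which lies in $q^{2\ZZ}\cup-q^\ZZ$.
\end{proof}

The next argument follows the use of linearizing maps in the dynamical Mordell-Lang problem \cite{GT}.

\begin{lemma}\label{dense}
Let $p_0,p_1,\dots$ be a well-defined orbit of $\phi$ or of $\phi^{-1}$, with $z(p_0)\neq0,\infty$. A horizontal curve $C$ containing infinitely many $p_n$ is periodic.
\end{lemma}
\begin{proof}
Shifting the orbit, we assume that $C$ contains infinitely many $p_{2n}$. The coordinates $w_n=w(p_{2n})$ form a geometric progression with ratio $\kappa^{\pm1}$. All our data are defined over a finitely generated field. Since the ratio is not a root of unity, this field has an absolute value for which $w_n\to0$. This is clear if the ratio is transcendental, and follows from Kronecker's theorem and the product formula if it is an algebraic number. We work in the completion.

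The numbers $|\kappa^{-n}-1|$, $n\geq1$, are bounded away from zero. So $G$ converges and is invertible near $0$. By \eqref{linear}, there is a constant vector $\mathbf c$ with $p_{2n}=(G(w_n)\mathbf c,w_n)$ for $n\gg0$. If $g$ is a polynomial equation of $C$, then the analytic function $g(G(w)\mathbf c,w)$ has zeros accumulating at $0$, and so vanishes. Thus $p_{2n}\in C$ for all $n\gg0$. Then $C\cap\phi^2C$ is infinite, and $\phi^2C=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{params}(1),(2)]
(1). Each $\nu$-orbit contains at most one zero of $\det M$. So $\ell_n=2n$, and $\varphi$ is a Jonqui\`eres twist. If $r\in q^{2\ZZ}\cup-q^\ZZ$, then $R$ is noetherian on neither side, by Lemma~\ref{curves} and Proposition~\ref{nocurve}.

Otherwise there is no periodic horizontal curve. Condition (C1) holds because $\sD(b)=\{X_b\}$ for $b=0,\infty$. The set $Z$ is the union of the $\phi^{-1}$-orbits of the fundamental points $(x,z)=(\mp1,\pm1)$, so (C2) holds by Lemma~\ref{dense}. By Theorem~\ref{main}, $R$ is right noetherian. The same argument for $\phi^{-1}$, whose fundamental points lie over $z=\pm q$, shows that $R$ is left noetherian.

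(2). Here $\phi^N$ acts on the fibers by $\Pi(z)=M(q^{N-1}z)\cdots M(z)$. The trace of $\Pi$ has degree at most $N$ and is invariant under $z\mapsto qz$. Computing its coefficients of $1$ and $z^N$, we find
\[\tr\Pi=r^N+1\quad(N\text{ odd}),\qquad\tr\Pi=r^N+1-2r^{N/2}z^N\quad(N\text{ even}).\]
The condition in the theorem says precisely that $\tr\Pi(1)=0$. If it fails, then $\Pi(1)$ is singular but not nilpotent, so $\ell_{nN}(1)\geq n$. Then $\varphi$ is a Jonqui\`eres twist with $\nu$ of finite order. By Proposition~\ref{nocurve}, $R$ is noetherian on neither side.

Suppose that it holds. If $N$ is odd, then $\tr\Pi=0$ and $\Pi^2$ is scalar. If $N$ is even, then $r\in q^{2\ZZ}$, and by \eqref{contig} $\phi$ is conjugate to the map with $r=1$. For that map $M(z)$ has constant eigenvectors with eigenvalues $1\pm z$, so $\Pi$ is the scalar $1-z^N$. In both cases $\varphi^{2N}=1$. Thus $R$ is a finite module on each side over a finitely generated commutative Veronese subring, and is noetherian.
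\end{proof}

\section{The resolution of $\kk$, and completing the proof of Theorem~\ref{params}}
Let $R=R(\rho,\theta)$, where $\theta$ is not a root of unity. The shape of the resolution of $\kk$ was found in \cite{RSi} for general parameters. We recover it from two exact sequences on $B=\PP^1$.

Let $x_i=\varphi^i(x)$, $W_i=\kk+\kk x_i$ and $\sG_{m,n}=\sO_BW_m\cdots W_{n-1}$. Twists are by multiples of the point $\infty$, so that $\sR_n=\sG_{0,n}(n)$. Since $\sG_{m,n}$ is globally generated, $H^1(\sG_{m,n}(k))=0$ for $k\geq-1$.

\begin{lemma}\label{val}
Fix $b\in B$, and let $v_i$ be the valuation of $X^{(i)}_b$. Then $f\in K$ lies in $(\sG_{m,n})_b$ if and only if $v(f)\geq v(W_m\cdots W_{n-1})$ for all horizontal $v$ and for all $v=v_i$ with $i\geq m$.
\end{lemma}
\begin{proof}
The class of $\sO_bW_i$ modulo $K^*$ changes at most once as $i$ increases, namely when $q^iz(b)=\pm1$. So up to scaling, the lattices with $i\geq m$ are $\Lambda=\sO_b+\sO_by$ and $\Lambda'=\sO_b+\sO_b\pi^\ell y$, for some $y$ and $\ell\geq0$. Now
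\[\Lambda^j\Lambda'^{\,k}=\bigoplus_{h=0}^{j+k}\sO_b\,\pi^{\ell\max(0,h-j)}y^h.\]
The horizontal conditions say that $f=\sum_{h=0}^{j+k}f_hy^h$ with $f_h\in F$. The other conditions say that $\operatorname{ord}_bf_h\geq0$ and $\operatorname{ord}_bf_h\geq\ell(h-j)$.
\end{proof}

Put $\alpha=x_1-rz$ and $\beta=zx_1-r$, so that $\alpha+x\beta=0$.

\begin{lemma}\label{exact}
For $n\geq2$, the following sequence is exact:
\[0\to\sG_{2,n}(-1)\xrightarrow{(\alpha,\beta)}\sG_{1,n}^{\oplus2}\xrightarrow{(1,x)}\sG_{0,n}\to0.\]
\end{lemma}
\begin{proof}
Only exactness in the middle needs proof. A germ of the kernel at $b$ has the form $(h\alpha,h\beta)$ with $h\in K$. Suppose that $b\neq\infty$. By Lemma~\ref{val}, it suffices to show that $\min(v(\alpha),v(\beta))=v(W_1)$ for horizontal $v$ and for $v=v_i$, $i\geq2$. The horizontal case holds because $\alpha,\beta$ form an $F$-basis of $FW_1$. If $b\neq\pm1$, they even form a basis of $\sO_bW_1$. If $b=\pm1$, then $v_i=v_1$ for all $i\geq1$, and $v_1(\alpha)=0=v_1(W_1)$. At $b=\infty$ we argue in the same way with the basis $\alpha/z,\beta/z$ of $\sO_bW_1$.
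\end{proof}

\begin{proof}[Proof of Theorem~\ref{params}(3)]
Consider the right $R$-modules $T^k=\bigoplus_{n\geq0}H^0(\sG_{0,n}(n+k))t^n$. Note that $T^{-1}_0=0$. Lemma~\ref{exact}, together with $\sG_{0,1}\cong\sO^{\oplus2}$, gives exact sequences
\begin{equation}\label{seq1}
0\to T^{k+1}[-2]\to T^{k+1}[-1]^{\oplus2}\xrightarrow{(t,\,xt)}T^k_{\geq1}\to0\qquad(k=-1,0).
\end{equation}
The Euler sequence on $B$ gives
\begin{equation}\label{seq2}
0\to T^{-1}\to(T^0)^{\oplus2}\xrightarrow{(1,\,z)}T^1\to0.
\end{equation}
All the maps are left multiplications, and so are right $R$-linear. The two surjections show that $T^0_{\geq1}=R_1T^0$. Hence $T^0=R$.

Splicing \eqref{seq1} for $k=-1$ with \eqref{seq2}, we obtain
\[0\to R[-2]\to R[-1]^{\oplus2}\to R^{\oplus2}\to T^1\to0.\]
The mapping cone associated with \eqref{seq1} for $k=0$ now yields
\[0\to R[-4]\to R[-3]^{\oplus4}\to R[-2]^{\oplus6}\to R[-1]^{\oplus4}\to R\to\kk\to0.\]
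This resolution is linear, hence minimal. So $R$ is Koszul of global dimension 4, has Hilbert series $(1-s)^{-4}$, and has six defining relations. The six listed relations follow from $tz=qzt$ and $(1+xz)x_1=r(x+z)$. They are linearly independent, since each contains a monomial that occurs in no other. So they define $R$.

It remains to compute the depth, the least $i$ with $\Ext^i_R(\kk,R)\neq0$. Clearly $\Hom(\kk,R)=0$. A homogeneous class in $\Ext^1(\kk,R)$ is represented by some $ft^n$ with $ft^nR_1\subseteq R$. If $n<0$, then $f=0$ by counting dimensions. If $n\geq0$, then $v(f)\geq v(V_{0,n})$ for every valuation $v$, so $ft^n\in T^0=R$ by Lemma~\ref{val}. Thus $\Ext^1(\kk,R)=0$.

By \eqref{seq1}, $\Ext^2(\kk,R)=\Ext^1(R_{\geq1},R)$ contains the cokernel of a map $\Hom(T^1,R)^{\oplus2}\to\Hom(T^1,R)$ that raises degrees by one. The graded space $\Hom(T^1,R)$ is bounded below, and it is nonzero since it contains left multiplication by $t$. So the cokernel is nonzero, and the depth is 2. Since $\kk$ has projective dimension 4, we also have $\Ext^4(\kk,R)\neq0$. Thus both the AS-Gorenstein condition and the Auslander-Buchsbaum formula fail.
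\end{proof}

\begin{proof}[Proof of Corollary~\ref{fields}]
A field that is not algebraic over a finite field contains a unit $\theta$ of infinite order. Take $\rho=\theta$, or $\rho=\theta+1$ in characteristic 2. Over the algebraic closure, $R(\rho,\theta)$ has the required properties by Theorem~\ref{params}. They descend to the given field by faithful flatness. Over $\overline{\mathbb F}_p$, every automorphism of a curve has finite order, so Proposition~\ref{nocurve} excludes noetherian examples.
\end{proof}

We end with two questions that we have not settled. First, Sierra \cite{Si} classified the noetherian algebras of GK-dimension 3 without assuming generation in degree 1. Is there a similar extension of Theorem~\ref{main}? Second, suppose that (C1) holds. Does the absence of periodic horizontal curves then imply (C2), as it does for $R(\rho,\theta)$? In characteristic 0 this would follow from the dynamical Mordell-Lang conjecture for Jonqui\`eres twists.

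\end{document}
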